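\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Hardness Proof for Adaptive Coalition Manipulation in~Knockout~Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a \emph{knockout tournament} with random outcomes, a coalition of players may throw games to help a favorite, deciding anew in each round after seeing who is left. Chaudhary, Molter, and Zehavi proved that it is hard for every class in the polynomial hierarchy to decide whether such a coalition can make its favorite win with probability one.

We give a short proof of this theorem that needs no selection gadgets. Apart from the favorite and dummies, the players are just the literals and the clauses of a quantified formula. The first rounds fix an assignment, chance then picks a clause, and the coalition answers with a literal. The same construction also gives the known hardness results for imbalanced tournaments and for best responses.
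\end{abstract}

\section{Introduction}

A \emph{knockout tournament} pairs up its players along a complete binary tree and eliminates the loser of every game. A \emph{coalition} of players can influence the result by losing on purpose. When all games are deterministic, Russell and Walsh~\cite{RW09} showed how to decide in polynomial time whether the coalition can make a given favorite win. Mattei et al.~\cite{MGKM15} considered random outcomes and a coalition that commits to its behavior in advance, and placed the resulting problem in NP.

\subsection{The Model}

We work in the model of Chaudhary, Molter, and Zehavi~\cite{CMZ25}, where the coalition is \emph{adaptive}: it sees the remaining players before choosing which games of the current round to throw. They call the decision problem \textsc{Adaptive Constructive Coalition Manipulation for Knockout Tournaments} (ACCM-KT). Their main theorem~\cite[Theorem~1]{CMZ25} states that it is hard for every class in the polynomial hierarchy (PH), already when the favorite is required to win with certainty.

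\subsection{Our Results and Proof Ideas}

We reprove this theorem in full (Theorem~\ref{thm:PH}). As in~\cite{CMZ25}, all winning probabilities are $0$, $\frac12$, or $1$. The only outside result we use is the hardness of evaluating quantified Boolean formulas.

\subparagraph{The Earlier Proof.}
The reduction of~\cite{CMZ25} sets each existential variable with a four-player gadget and each universal variable with a fair game. For each clause, an eight-player gadget lets the coalition select one of three literals. All gadgets are then enlarged so that they run at the right time. In the semi-final, the value of a random variable is compared with the selected literal of a random clause.

\subparagraph{The Simplification.}
Two observations remove both selection gadgets.
\begin{itemize}
\item \emph{Adaptivity can check the formula as well as simulate its quantifiers.} We draw the random clause \emph{first}. The coalition sees it, and only then decides which true literal to send against it. No clause has to select a literal in advance, so a clause is a single player, whatever its length.
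\item \emph{The existential literals can form the coalition themselves.} A variable is then set by the single game between $x$ and $\neg x$. In~\cite{CMZ25}, a surviving variable player is potential evidence against the coalition, so it must not be able to withdraw. In our test, the coalition needs its literals to survive, and withdrawing one cannot hide a false clause.
\end{itemize}
What remains is four rules for the winning probabilities and a four-line table for the seeding. The construction also yields two further results of~\cite{CMZ25}: PSPACE-hardness for imbalanced trees (Corollary~\ref{cor:gen}), and NP-hardness of computing a best response (Corollary~\ref{cor:br}), for which~\cite{CMZ25} uses a second clause gadget.

\subsection{Additional Related Works}

The proof in~\cite{CMZ25} is the only earlier proof of the theorem that we know of, and we keep several of its ideas. Dummy players delay decisions, fair games set universal variables and draw a clause, and the favorite meets the winner of a test held in the semi-final. Having one side name a clause and the other answer with a literal is the classical way to evaluate a formula by a game. It is familiar, for example, from the hardness of \textsc{Generalized Geography}, due to Schaefer~\cite{Sch78}. Letting chance take the place of an adversary is the theme of Papadimitriou's games against nature~\cite{Pap85}.

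\section{Problem Statements and Preliminaries}

A tournament has a set $N$ of $2^r$ players and, for all distinct $a,b\in N$, a rational probability $p(a,b)=1-p(b,a)$ that $a$ wins against $b$. A \emph{seeding} places the players on the leaves of a complete binary tree. In round $i\in\{1,\ldots,r\}$, each vertex of height $i$ hosts a game between the winners of its two subtrees. Games use independent randomness.

We number the leaves $0,\ldots,2^r-1$ from left to right and call these numbers \emph{seats}. We write seats in binary, with the bits numbered $1,\ldots,r$ from the right. A seat spells out the path from the root to its leaf, which gives the following fact.
\begin{enumerate}[label=($\ast$)]
\item If the highest bit in which the seats of two players differ is bit $i$, then they can meet only in round $i$, and they do meet if both reach that round.
\end{enumerate}

\subsection{Adaptive Coalition Manipulation}

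A member of the \emph{coalition} $C\subseteq N$ may \emph{throw} a game, in which case its opponent wins. When two members meet, either may throw, but not both. A \emph{strategy} specifies who throws as a function of the round number and the current seeding, that is, the remaining players and their positions. The problem of~\cite{CMZ25} is the following.

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
ACCM-KT\\[5pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
Input: & Players $N$ with winning probabilities $p$ and a seeding, a coalition $C\subseteq N$, a favorite $e^*\in N$, and a threshold $t\in[0,1]$.\\
Question: & Does some strategy make $e^*$ win the tournament with probability at least $t$?
\end{tabularx}
\end{minipage}}\end{center}

\subsection{Best Response and Generalized Problem}

Two variants from~\cite{CMZ25} appear in our corollaries. A \emph{best response} is a choice of throws for the first round that, followed by optimal play, maximizes the winning probability of $e^*$. The problem BR-ACCM-KT asks to compute one. In the generalized problem ACCM-GKT, the binary tree need not be complete, and in each round only the players at the currently deepest leaves play.

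\subsection{Quantified Boolean Formulas}

We consider formulas $\Phi=\exists X_1\,\forall X_2\,\exists X_3\cdots Q_kX_k\ \phi$, where the quantifiers alternate, the \emph{blocks} $X_1,\ldots,X_k$ partition the variables, and $\phi$ is in conjunctive normal form. Deciding whether $\Phi$ is true is $\Sigma_k^P$-complete for every fixed odd $k$ (where $\Sigma_1^P=\mathrm{NP}$), and PSPACE-complete if $k$ is part of the input~\cite{Sto76,Wra76}. Every class in the PH is contained in $\Sigma_k^P$ for some odd $k$.

As usual, we view $\Phi$ as a game in which the blocks are assigned in order, the existential ones by \emph{Prover} and the universal ones by \emph{Refuter}. If $\Phi$ is true, then Prover can force $\phi$ to be satisfied. Otherwise, Refuter can force some clause to be falsified. We call a literal existential or universal according to its variable.

\section{Hardness Results}

\subsection{Hardness for the Polynomial Hierarchy}

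\begin{theorem}[\cite{CMZ25}]\label{thm:PH}
For every class in the PH, ACCM-KT is hard under polynomial-time many-one reductions, even if $t=1$ and all winning probabilities lie in $\{0,\frac12,1\}$.
\end{theorem}

\begin{proof}
Fix $k$ and let $\Phi$ be a formula with $k$ blocks. We may assume that its variables are $x_0,\ldots,x_{m-1}$ and its clauses are $c_0,\ldots,c_{m-1}$, where $m=2^\ell\geq2$, and that $x_j$ is existential for every even $j$. To achieve this with $m=O(|\Phi|)$, give the original variables odd indices, fill the other indices with unused variables added to $X_1$, and repeat clauses.

\subparagraph{Players.}
Let $r=k+2\ell+2$. The players are the $2m$ literals, the $m$ clauses, the favorite $e^*$, and enough dummies to reach $2^r$ players. The coalition consists of the existential literals. The following results have probability one, and all other games are fair coin flips.
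\begin{enumerate}[label=(P\arabic*),noitemsep]
\item A dummy loses to every non-dummy.
\item An existential literal beats every universal literal.
\item A literal beats the clauses that contain it and loses to all other clauses.
\item The favorite beats every literal and loses to every clause.
\end{enumerate}

\subparagraph{Seeding.}
We split a seat into four binary fields and place the players as follows. Dummies take all other seats.
\[
\begin{array}{l|cccc}
\text{player} & 2\text{ bits} & \ell\text{ bits} & \ell\text{ bits} & k\text{ bits}\\ \hline
x_j & 00 & j & 0 & 0\\
\neg x_j,\text{ where }x_j\in X_i & 00 & j & 0 & 2^{i-1}\\
c_j & 01 & 0 & j & 0\\
e^* & 10 & 0 & 0 & 0
\end{array}
\]
Reading the table from right to left, ($\ast$) shows that the only possible games between non-dummies are:
\begin{itemize}[noitemsep]
\item in round $i\le k$, the literal $x$ against $\neg x$, for each $x\in X_i$;
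\item in the next $\ell$ rounds (the \emph{clause rounds}), clauses against clauses;
\item in the next $\ell$ rounds (the \emph{literal rounds}), literals against literals;
\item in the semi-final, a literal against a clause;
\item in the final, $e^*$ against a literal or a clause.
\end{itemize}
There are $2^{k+2}m^2$ players, so the instance can be written down in polynomial time.

\smallskip
\noindent\emph{Correctness.} We show that $\Phi$ is true if and only if some strategy makes $e^*$ win with probability one.

\smallskip
$(\Rightarrow)$: Let $\Phi$ be true. The coalition never throws against a dummy. Hence $x$ and $\neg x$ do meet, and we regard the winner as the true literal. In each round $i\le k$ with $X_i$ existential, the coalition reads the values of the earlier blocks from the remaining literals. It then sets $X_i$ according to Prover's winning strategy, by having the false literals throw. So the literals left after round $k$ form a satisfying assignment.

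Exactly one clause $c$ survives the clause rounds, and it contains a remaining literal. Let $\lambda$ be the leftmost such literal. In the literal rounds, \emph{a coalition player throws if and only if its opponent is~$\lambda$}. This rule depends only on the current seeding, since $\lambda$ stays the leftmost remaining literal of $c$ as long as it survives.

The first literal round pairs the literals of $x_{2j}$ and $x_{2j+1}$, so every universal literal faces an existential one. By the rule and (P2), $\lambda$ wins its game and every universal literal other than $\lambda$ is eliminated. In the other literal rounds, all opponents of $\lambda$ are therefore existential and throw. Thus $\lambda$ reaches the semi-final, beats $c$ by (P3), and loses the final to $e^*$ by (P4).

\smallskip
$(\Leftarrow)$: Let $\Phi$ be false and fix any strategy. We define an assignment $\alpha$ as the tournament proceeds: a variable $x\in X_i$ is true if and only if the player $x$ is left after round $i$. By ($\ast$), at most one of $x$ and $\neg x$ is left at that time. Hence, whichever games are thrown, every literal left after round $k$ is true under $\alpha$.

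The literals of a universal block $X_i$ cannot throw, and they meet only dummies before round~$i$. So, whatever happened earlier, round $i$ assigns $X_i$ by independent fair coin flips. With positive probability, every universal block thus receives the values that Refuter's winning strategy prescribes in reply to the earlier blocks. In that event, $\alpha$ falsifies a clause.

Consider any outcome of the first $k$ rounds in which $\alpha$ falsifies a clause $c$. The player $c$ is still present, having met only dummies, but none of its literals is. Hence $c$ beats every remaining player with probability at least $\frac12$. Since $c$ cannot throw, it wins the whole tournament with positive probability. So $e^*$ does not win with probability one.
\end{proof}

\begin{remark}
The reduction stays polynomial for $k=O(\log|\Phi|)$. This is also the range in which the reduction of~\cite{CMZ25} is polynomial. Remark~1 of that paper states polynomial size for polylogarithmic $k$, but its instances have more than $2^{3k}$ players, so for such $k$ both constructions give only a quasi-polynomial bound.
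\end{remark}

\subsection{Hardness of the Generalized Problem and of Best Responses}

For imbalanced trees, we prune the dummies in the same way as~\cite{CMZ25}.

\begin{corollary}[\cite{CMZ25}]\label{cor:gen}
ACCM-GKT is PSPACE-hard, even if $t=1$.
\end{corollary}

\begin{proof}
Let $k$ be part of the input. In the construction above, replace every maximal subtree that contains only dummies by a single dummy leaf. The new tree consists of the paths from the root to the $3m+1$ non-dummies, with dummy leaves attached. It has $O(mr)$ vertices and can be built directly in polynomial time. Its height is still $r$, so every remaining game takes place in the same round as before, and the correctness proof applies unchanged.
\end{proof}

\begin{corollary}[\cite{CMZ25}]\label{cor:br}
BR-ACCM-KT is NP-hard: one best response suffices to decide satisfiability in polynomial time.
\end{corollary}

\begin{proof}
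Apply the construction to $\exists X_1\,\phi$ and obtain a best response. Take any outcome of the first round that has positive probability under it, and read off $\alpha$ as in direction $(\Leftarrow)$. If $\phi$ is satisfiable, then the optimal winning probability is one, and it must still be one after this outcome. By the last paragraph of the proof of Theorem~\ref{thm:PH}, $\alpha$ then falsifies no clause. So $\phi$ is satisfiable if and only if $\alpha$ satisfies it.
\end{proof}

\section{Conclusion}

With a suitable seeding, a knockout tournament among the literals and clauses of a quantified formula plays out the evaluation game of that formula, and this alone makes ACCM-KT hard for the PH. The gadgets of~\cite{CMZ25} keep two advantages that are not part of the theorem. For fixed $k$, they use a linear number of players, where we use a quadratic number. They also adapt to the non-adaptive problem, whereas our coalition must see the clause before it answers.

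The question from~\cite{CMZ25} of whether ACCM-KT is PSPACE-hard is not settled here. Our reduction spends one round on each quantifier block, and a balanced tournament has only logarithmically many rounds.

\begin{thebibliography}{9}

\bibitem{CMZ25}
J.~Chaudhary, H.~Molter, and M.~Zehavi.
Adaptive manipulation for coalitions in knockout tournaments.
\emph{Proceedings of the AAAI Conference on Artificial Intelligence}, 39(13), 2025.
Statement numbers refer to the full version, arXiv:2412.11799.

\bibitem{MGKM15}
N.~Mattei, J.~Goldsmith, A.~Klapper, and M.~Mundhenk.
On the complexity of bribery and manipulation in tournaments with uncertain information.
\emph{Journal of Applied Logic}, 13(4):557--581, 2015.

\bibitem{Pap85}
C.~H. Papadimitriou.
Games against nature.
\emph{Journal of Computer and System Sciences}, 31(2):288--301, 1985.

\bibitem{RW09}
T.~Russell and T.~Walsh.
Manipulating tournaments in cup and round robin competitions.
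In \emph{Algorithmic Decision Theory (ADT)}, pages 26--37, 2009. arXiv:0911.1582.

\bibitem{Sch78}
T.~J. Schaefer.
On the complexity of some two-person perfect-information games.
\emph{Journal of Computer and System Sciences}, 16(2):185--225, 1978.

\bibitem{Sto76}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):1--22, 1976.

\bibitem{Wra76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
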